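\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\Db}{\mathrm{D}^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Blow-ups of the plane and phantom categories]{Special blow-ups of the plane, Coble surfaces and phantom categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a finite set of at least eleven points of the projective plane over an algebraically closed field, no three of them collinear. We prove that the derived category of the blow-up of $Z$ contains a phantom as soon as $Z$ lies on no cubic, that is, as soon as the blow-up has no anticanonical divisor. No further genericity is assumed. The phantom is the orthogonal of fourteen explicit line bundles, whose semiorthogonality depends only on incidences with lines, conics and cubics. As an application we find phantoms on Coble surfaces with two and with three boundary components.
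\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

A nonzero admissible subcategory $\mathcal{P}\subset\Db(X)$, for $X$ smooth and projective, is a \emph{phantom} if its Grothendieck group and its Hochschild homology vanish. The first examples lived on Barlow surfaces \cite{BBKS} and on products of surfaces of general type \cite{GO}. Krah \cite{Krah} then found one on the blow-up of $\PP^2$ in ten general points. Further phantoms on blow-ups of the plane and of Hirzebruch surfaces were constructed in \cite{Looming}, \cite{MXY1}, \cite{MXY2} and \cite{HLSZ}. As far as we know, the centres are always taken to be general in these works.

For special centres the situation can be quite different. Del Pezzo surfaces have no phantoms \cite{Pir}. Borisov and Kemboi \cite{BK} showed that there are none either if one blows up any number of very general points of a smooth cubic. This raises the problem of deciding which blow-ups of the plane carry a phantom, and in particular whether an anticanonical divisor is the only obstruction. We show that there is no other obstruction for eleven or more points in linearly general position.

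\begin{theorem}\label{tMain}
Let $k$ be an algebraically closed field, and let $Z\subset\PP^2_k$ be a set of $n\ge 11$ points, no three of which are collinear. If $Z$ is not contained in a cubic, then the derived category of the blow-up of $\PP^2_k$ in $Z$ contains a phantom.
\end{theorem}

The hypotheses can be checked on a given set of points by linear algebra, and they leave room for very special surfaces. For example, all but three of the points may lie on a conic, whose strict transform then has self-intersection $7-n$. The bi-anticanonical system may also have a smooth member. A smooth rational surface with $|-K|=\emptyset$ and $|-2K|\neq\emptyset$ is called a \emph{Coble surface} \cite{DZ}.

\begin{corollary}\label{cCoble}
Let $B\subset\PP^2_{\CC}$ be the union of an irreducible three-nodal quartic and a general conic, or the union of three general conics. The blow-up of $\PP^2$ in the nodes of $B$ is a Coble surface with a smooth curve in $|-2K|$, and its derived category contains a phantom.
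\end{corollary}

Theorem \ref{tMain} is not a classification of all blow-ups. It says nothing about ten points, and we prove no non-existence result. Configurations with collinear triples are covered only when they pass the test of Theorem \ref{tCriterion}.

As in \cite{Krah}, our line bundles come from a full exceptional sequence by applying the isometry of the Picard lattice that fixes $K$ and acts as $-1$ on $K^{\perp}$; see \cite{Looming} and \cite{MXY1} for the method on eleven general points. From the usual sequence this produces linear systems of high degree with points of high multiplicity, and their emptiness is where genericity enters. We start instead from a sequence whose canonical degrees hardly vary. Sequences with this feature were used on surfaces of general type in \cite{BBS} and \cite[Sect.\ 3]{BBKS}. The new point is that on a surface with $K^2=-2$ one can arrange that the only differences of positive degree are eight disjoint exceptional curves. The vanishing theorem needed for semiorthogonality then involves no multiple points at all.

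The paper is arranged as follows. Section \ref{sNotation} fixes notation and lists the incidence conditions we need. Section \ref{sLattice} constructs the sequence in the Picard lattice, and Section \ref{sSections} shows that it is exceptional. In Section \ref{sDeformation} we see by deformation that it is never full. Section \ref{sPoints} verifies the incidence conditions for a suitable numbering of the points and proves Theorem \ref{tMain}. Coble surfaces are treated in Section \ref{sCoble}, and Section \ref{sConjectures} states two conjectures about the remaining cases.

\section{Notation and construction of the surfaces}\label{sNotation}

We work over an algebraically closed field $k$ of any characteristic. Conics and cubics may be reducible or non-reduced. Let
\[
q_1,q_2,q_3,\ p_1,\dots,p_8
\]
be eleven distinct points of $\PP^2$, and let $Y$ be their blow-up. We write $h$ for the class of a line, $x_a$ for the exceptional curve over $q_a$ and $e_i$ for the one over $p_i$. Thus
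\[
K=K_Y=-3h+\sum_a x_a+\sum_i e_i,\qquad K^2=-2.
\]
The \emph{degree} of a divisor class $D$ is $\deg D=-K.D$.

\begin{definition}\label{dGood}
The numbered configuration $(q_a,p_i)$ is \emph{good} if the following conditions hold, where $z$ ranges over $\{q_3,p_7,p_8\}$.
\begin{itemize}
\item[(1)] For each $i$, no cubic contains the ten points other than $p_i$.
\item[(2)] No conic contains $q_1,q_2,z$ and three of the points $p_1,p_4,p_5,p_6$.
\item[(3)] None of the following triples is collinear: the points $q_1,q_2,z$; three of the points $p_1,p_4,p_5,p_6$; one of the $q_a$ together with two of the points $p_1,p_2,p_3$.
\end{itemize}
\end{definition}

The good configurations form a Zariski open subset $U\subset(\PP^2)^{11}$.

\begin{remark}\label{rBasic}
We use two standard facts.
\begin{itemize}
\item[(1)] A class $D$ with $h.D<0$ is not effective. If $h.D=0$, then $D$ is effective only if it is a nonnegative combination of the eleven exceptional curves.
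\item[(2)] By Orlov's blow-up formula \cite{Orlov}, $\Db(Y)$ has a full exceptional sequence of length $14$. Hence $\mathrm{K}_0(Y)\simeq\ZZ^{14}$, and $\mathrm{HH}_*(Y)$ has dimension $14$.
\end{itemize}
\end{remark}

\section{Lattice theory and a sequence of small degrees}\label{sLattice}

A \emph{toric system} \cite{HP} on a rational surface is a cyclically ordered family of divisor classes with sum $-K$, in which neighbours have intersection number $1$ and all other pairs of distinct members have intersection number $0$. On $\PP^2$ we have the toric system $(h,h,h)$. After a blow-up with exceptional class $e$, one obtains a new toric system by replacing two neighbours $(A,B)$ by $(A-e,\,e,\,B-e)$. We call this \emph{inserting} $e$.

Insert $x_1,x_2,x_3$ in turn, each directly after the second member of $(h,h,h)$. This gives
\[
(h,\ h-x_1-x_2-x_3,\ x_3,\ x_2-x_3,\ x_1-x_2,\ h-x_1).
\]
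Now insert $e_1,e_2,e_3$ in turn directly after the sixth of these members, then $e_4,e_5,e_6$ directly before the first, and then $e_7,e_8$ directly after the third. We obtain a toric system on $Y$. Read from $e_3$ onwards, it is
\begin{gather*}
e_3,\quad e_2-e_3,\quad e_1-e_2-e_4,\quad e_4-e_5,\quad e_5-e_6,\quad e_6,\\
h-e_1-e_4-e_5-e_6,\quad h-x_1-x_2-x_3,\quad x_3-e_7-e_8,\quad e_8,\quad e_7-e_8,\\
x_2-x_3-e_7,\quad x_1-x_2,\quad h-x_1-e_1-e_2-e_3.
\end{gather*}
Put $\varepsilon=e_4+e_5+e_6$. The partial sums $D_i$ and their degrees are as follows.
\[
\begin{array}{c|l|r||c|l|r}
i&D_i&\deg&i&D_i&\deg\\ \hline
0&0&0&7&h-\varepsilon&0\\
1&e_3&1&8&2h-x_1-x_2-x_3-\varepsilon&0\\
2&e_2&1&9&2h-x_1-x_2-e_7-e_8-\varepsilon&-1\\
3&e_1-e_4&0&10&2h-x_1-x_2-e_7-\varepsilon&0\\
4&e_1-e_5&0&11&2h-x_1-x_2-e_8-\varepsilon&0\\
5&e_1-e_6&0&12&2h-x_1-x_3-e_7-e_8-\varepsilon&-1\\
6&e_1&1&13&2h-x_2-x_3-e_7-e_8-\varepsilon&-1
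\end{array}
\]
We extend the sequence to all $i\in\ZZ$ by $D_{i+14}=D_i-K$, so that $\deg D_{i+14}=\deg D_i-2$. An \emph{interval} is a class $A=D_j-D_i$ with $i<j<i+14$. Its \emph{complement}
\[
A'=-K-A=D_{i+14}-D_j
\]
is again an interval.

\begin{proposition}\label{pIntervals}
Let $A$ be an interval.
\begin{itemize}
\item[(1)] We have $A^2=\deg A-2$ and $h.A\ge0$.
\item[(2)] If $\deg A>0$, then $A$ is one of $e_1,\dots,e_8$.
\item[(3)] If $\deg A=0$, then $A$ is the difference of two distinct exceptional curves, or the class of a conic through six points as in Definition \ref{dGood}(2), or the class of a line through three points as in Definition \ref{dGood}(3).
\end{itemize}
\end{proposition}

\begin{proof}
(1) The definition of a toric system gives $A.A'=2$, which is the first assertion. The second holds because $h.D_i$ is a nondecreasing function of $i$.

(2) We may assume $0\le i\le13$. Then $\deg D_i\ge-1$, while $\deg D_j\le-1$ for all $j\ge14$. So $j\le13$. By the table, either $i=0$ and $j\in\{1,2,6\}$, or $i\in\{3,4,5\}$ and $j=6$, or $i=9$ and $j\in\{10,11\}$. The eight differences are $e_1,\dots,e_8$.

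(3) After a translation of the indices by a multiple of $14$, the common degree of $D_i$ and $D_j$ is $1$ or $0$. The terms of degree $1$ have indices $-5,-2,-1,1,2,6$. In this order, they are
\[
-h+x_a+e_1+e_2+e_3\quad(a=3,2,1),\qquad e_3,\quad e_2,\quad e_1.
\]
The resulting intervals are differences of two exceptional curves, and the classes $h-x_a-e_r-e_s$ with $1\le r<s\le3$. The terms of degree $0$ have indices $0,3,4,5,7,8,10,11$. They are
\[
e_1-e_m\quad(m=1,4,5,6),\qquad h-\varepsilon,\qquad 2h-x_1-x_2-y-\varepsilon\quad(y=x_3,e_7,e_8).
\]
The resulting intervals are differences of two exceptional curves, and the classes
\[
h-\tau,\qquad 2h-x_1-x_2-y-\tau,\qquad h-x_1-x_2-y,
\]
where $\tau=e_1+\varepsilon-e_m$ is a sum of three of $e_1,e_4,e_5,e_6$.
\end{proof}

Since $K^2=-2$, the formula
\[
\iota(D)=-D+(\deg D)\,K
\]
defines an isometry of $\mathrm{Pic}(Y)$ that fixes $K$. By Riemann--Roch it preserves Euler characteristics. Our line bundles are
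\begin{equation}\label{eBundles}
\sL_i=\sO_Y(\iota(D_i)),\qquad i=0,\dots,13.
\end{equation}

\section{Vanishing of sections and the exceptional sequence}\label{sSections}

\begin{lemma}\label{lVanishing}
If the configuration is good, then $H^0(Y,-\iota(A))=0$ for every interval $A$.
\end{lemma}

\begin{proof}
Put $d=\deg A$ and $N=-\iota(A)=A-dK$.

If $d>0$, then $N=e_i-K$ for some $i$, by Proposition \ref{pIntervals}(2). Its sections are the cubics through the ten points other than $p_i$, and there are none.

If $d=0$, then $N=A$. This class is not effective, by Proposition \ref{pIntervals}(3), Remark \ref{rBasic}(1) and conditions (2) and (3) of Definition \ref{dGood}.

If $d<0$, then $N=-A'+(|d|-1)K$. Suppose that $N$ is effective. Since $h.A'\ge0$ and $h.K=-3$, we must have $d=-1$ and $h.A'=0$. Then $\deg A'=-1$ and $A'^2=-3$. So $N=-A'$ is a combination of exceptional curves whose coefficients have sum $1$ and sum of squares $3$. One coefficient is therefore $-1$, contrary to Remark \ref{rBasic}(1).
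\end{proof}

\begin{theorem}\label{tExceptional}
For a good configuration, $(\sL_0,\dots,\sL_{13})$ is an exceptional sequence on $Y$.
\end{theorem}

\begin{proof}
Line bundles on a rational surface are exceptional. Let $0\le i<j\le13$ and $A=D_j-D_i$. Then
\[
\Ext^\bullet(\sL_j,\sL_i)=H^\bullet(Y,-\iota(A)).
\]
The group $H^0$ vanishes by Lemma \ref{lVanishing}. We have $K+\iota(A)=-\iota(A')$, so $H^2$ vanishes by Serre duality and the same lemma applied to $A'$. Finally,
\[
\chi(-\iota(A))=\chi(-A)=1+\tfrac12(A^2-\deg A)=0
\]
by Proposition \ref{pIntervals}(1). Hence $H^1$ vanishes too.
\end{proof}

\section{Deformation to general points and existence of the phantom}\label{sDeformation}

On a special surface there may be nonzero maps $\sL_i\to\sL_j$ with $i<j$. We first show that they disappear when the points move.

\begin{lemma}\label{lNoHoms}
There is a dense open subset of $(\PP^2)^{11}$ on which $\Hom(\sL_i,\sL_j)=0$ for all $0\le i<j\le13$.
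\end{lemma}

\begin{proof}
Put $A=D_j-D_i$ and $d=\deg A$. We must show that $\iota(A)=-A+dK$ is not effective. By the table, $-2\le d\le1$ and $0\le h.A\le2$. For $d\ge0$ the claim follows from Proposition \ref{pIntervals} and Remark \ref{rBasic}(1).

Let $d=-1$, so that $\iota(A)=-K-A$ and $A^2=-3$. Write $A=(h.A)h-\sum m_\nu E_\nu$, where $E_\nu$ runs over the eleven exceptional curves. Then
\[
\sum m_\nu=3(h.A)+1,\qquad \sum m_\nu^2=(h.A)^2+3.
\]
For $h.A=2$ there are seven multiplicities equal to $1$, and for $h.A=1$ there are four, all the others being $0$. For $h.A=0$ the nonzero multiplicities are $1,1,-1$. Accordingly, $|\iota(A)|$ consists of the lines through four of the points, or the conics through seven, or the cubics singular at one of the points and passing through eight others.

Let $d=-2$. Then $i\in\{1,2,6\}$ and $j\in\{9,12,13\}$, and $A'$ is the class of a line through three of the points. So $|\iota(A)|=|A'-K|$ consists of the quartics singular at three of the points and passing through the other eight.

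The cubic forms singular at a given point make up a vector space of dimension $7$. The quartic forms singular at three non-collinear points make up one of dimension $6$, as one sees by taking the coordinate points. A general point imposes one condition on any nonzero space of forms. Hence each of these finitely many systems is empty for general points.
\end{proof}

The next statement is a special case of Kuznetsov's criterion by heights \cite{Kuz}. We include a direct proof.

\begin{lemma}\label{lNotFull}
An exceptional sequence of line bundles on $Y$ with no nonzero homomorphisms between distinct members is not full.
\end{lemma}

\begin{proof}
Let $\mathcal{F}\subset\mathrm{Coh}(Y)$ consist of the sheaves having a finite filtration whose quotients are members of the sequence. The members have only scalar endomorphisms and no homomorphisms between them. So $\mathcal{F}$ is closed under kernels, cokernels and extensions, by Ringel's simplification theorem \cite[1.2]{Ringel}. The bounded complexes with cohomology sheaves in $\mathcal{F}$ therefore form a triangulated subcategory, which contains the sequence. Since all sheaves in $\mathcal{F}$ are locally free, it contains no skyscraper sheaf.
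\end{proof}

\begin{theorem}\label{tCriterion}
For every good configuration there is a semiorthogonal decomposition
\[
\Db(Y)=\langle\mathcal{P},\sL_0,\dots,\sL_{13}\rangle
\]
in which $\mathcal{P}$ is a phantom.
\end{theorem}

\begin{proof}
The decomposition exists by Theorem \ref{tExceptional}. The Grothendieck group and Hochschild homology are additive for semiorthogonal decompositions. By Remark \ref{rBasic}(2), both vanish on $\mathcal{P}$. It remains to prove that $\mathcal{P}\neq0$.

We use the well-known fact that fullness is an open condition, and recall its proof. Let $\pi\colon\mathcal{Y}\to U$ be the blow-up of $\PP^2\times U$ along the eleven tautological sections. Formula \eqref{eBundles} defines line bundles $\sL_i$ on $\mathcal{Y}$. For a perfect complex $G$ on $\mathcal{Y}$ put
\[
\mathbb{L}_i(G)=\mathrm{Cone}\bigl(\pi^*R\pi_*(\sL_i^{-1}\otimes G)\otimes\sL_i\longrightarrow G\bigr).
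\]
This complex is perfect. By base change it restricts, on each fibre, to the left mutation through $\sL_i$. Take $G=\sO\oplus\sO(1)\oplus\sO(2)$ with $\sO(1)$ relatively very ample. Its restriction to each fibre is a classical generator \cite[Thm.\ 4]{OrlovGen}. The complex $G'=\mathbb{L}_0\mathbb{L}_1\cdots\mathbb{L}_{13}(G)$ restricts on the fibre over $u$ to the projection of this generator to $\mathcal{P}_u$. Hence $\mathcal{P}_u\ne0$ if and only if $u\in\pi(\mathrm{Supp}\,G')$. This set is closed, because $\pi$ is proper. It is dense in $U$ by Lemmas \ref{lNoHoms} and \ref{lNotFull}, and so it is all of $U$.
\end{proof}

\section{Points in linearly general position and the main theorem}\label{sPoints}

\begin{proposition}\label{pNumbering}
Any eleven points that lie on no cubic, and no three of which are collinear, can be numbered so as to form a good configuration.
\end{proposition}

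\begin{proof}
Condition (3) of Definition \ref{dGood} holds for every numbering.

\emph{Step 1: cubics.} The eleven evaluation functionals span the dual of the ten-dimensional space of cubic forms. So they satisfy exactly one linear relation, up to a scalar. Let $\Sigma$ be the set of points occurring in it with nonzero coefficient. If a point of $\Sigma$ is omitted, the other ten functionals still span, so the other ten points lie on no cubic.

Any seven of our points impose independent conditions on cubics. Indeed, six of them can be joined in pairs by three lines, and these lines miss the seventh. Hence $|\Sigma|\ge8$. Choose a subset $P\subset\Sigma$ of eight points, and call the remaining three points $q_1,q_2,q_3$. Condition (1) now holds for every numbering of $P$.

\emph{Step 2: a conic through $q_1$ and $q_2$ contains at most five of the other nine points.} Otherwise there is a set of eight of our points, including $q_1$, on a conic. Cubic forms modulo multiples of that conic form a space of dimension $7$. So the eight functionals are dependent, and the set contains $\Sigma\supset P$. This is impossible, since $P\cup\{q_1\}$ has nine elements.

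\emph{Step 3: conics.} Any five of our points lie on a unique conic. Suppose first that some conic $C$ through $q_1$ and $q_2$ misses $q_3$ and contains at least four points of $P$. By Step 2 it misses at least three points of $P$. Choose $p_1,p_4,p_5,p_6$ on $C$, choose $p_7,p_8$ off $C$, and call the two remaining points $p_2,p_3$. The only conic through $q_1,q_2$ and three of $p_1,p_4,p_5,p_6$ is $C$, and it contains none of $q_3,p_7,p_8$. So condition (2) holds.

Suppose now that every conic through $q_1,q_2$ and four points of $P$ passes through $q_3$. Then it is enough to arrange condition (2) for $z=q_3$. Call the intersection of $P$ with a conic through $q_1,q_2,q_3$ a \emph{block}. Two distinct points $a,b\in P$ lie in a unique block $B_{ab}$, which has at most four elements by Step 2. We need four points of $P$, no three of which lie in a block.

Pick $a\neq b$ and $c\notin B_{ab}$. If some point of $P$ lies outside $B_{ab}\cup B_{ac}\cup B_{bc}$, take it together with $a,b,c$. If not, the five other points of $P$ are distributed among these three blocks, with at most two in each. So there are points $b'\in B_{ab}\setminus\{a,b\}$ and $c'\in B_{ac}\setminus\{a,c\}$. Since $B_{ab}\cap B_{ac}=\{a\}$, no three of $b,b',c,c'$ lie in a block. In either case we call the four points $p_1,p_4,p_5,p_6$ and number the rest of $P$ arbitrarily.
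\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
Since $Z$ lies on no cubic, ten of its points already lie on no cubic. Add any eleventh point of $Z$, and let $Y$ be the blow-up of these eleven points. By Proposition \ref{pNumbering} and Theorem \ref{tCriterion}, $\Db(Y)$ contains a phantom. The blow-up of $Z$ is a blow-up of $Y$ in points, so its derived category contains $\Db(Y)$ as an admissible subcategory \cite{Orlov}.
\end{proof}

\section{Phantoms on Coble surfaces}\label{sCoble}

In this section $k=\CC$.

\begin{proof}[Proof of Corollary \ref{cCoble}]
In both cases $B$ is a nodal sextic, so its strict transform is a smooth member of $|-2K|$. It suffices to show that the nodes lie on no cubic and that no three of them are collinear. Then $|-K|=\emptyset$, and Theorem \ref{tMain} applies.

Let $B=R\cup C$, with $R$ the quartic and $C$ the conic. There are eleven nodes: the three nodes of $R$ and the eight points of $R\cap C$. A line through two nodes of $R$ meets $R$ nowhere else, and no line contains three points of $C$. So a collinear triple would consist of one node of $R$ and two points of $R\cap C$. The pairs of distinct smooth points of $R$ that are collinear with a node form a one-dimensional family. Each pair imposes two conditions on conics, so a general conic contains no such pair. Finally, a cubic through all the nodes would contain $C$ by B\'ezout's theorem. The residual line would then pass through the three nodes of $R$, which is impossible.

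Let $B=C_1\cup C_2\cup C_3$, with twelve nodes. Each $C_i$ contains eight of them, so a cubic through the nodes would contain $B$. A collinear triple has at most two points on each conic. It therefore consists of one point from each of $C_1\cap C_2$, $C_1\cap C_3$ and $C_2\cap C_3$. The lines through the four points of $C_1\cap C_2$ cut out a one-dimensional family of pairs of residual points on $C_1$ and $C_2$. As before, a general conic $C_3$ contains none of these pairs.
\end{proof}

\begin{remark}
Let $X$ be one of these surfaces. The double cover of $X$ branched along the curve in $|-2K|$ is a K3 surface $S$ with an involution $\sigma$. Pull-back from the coarse space embeds $\Db(X)$ in $\Db([S/\sigma])$. The latter category thus contains a phantom, and the square of its Serre functor is the shift $[4]$.
\end{remark}

\section{Conjectures}\label{sConjectures}

Definition \ref{dGood} restricts only $16$ of the $165$ triples of points, and there are many other toric systems to which $\iota$ can be applied. We therefore expect that the hypothesis on lines can be dropped.

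\begin{conjecture}
The blow-up of $\PP^2$ in any $n\ge11$ distinct points that lie on no cubic has a phantom.
\end{conjecture}

Ten points seem to behave differently. Krah's sequence is exceptional only if the classes $e_i-2K$ are not effective, and this fails on a Coble surface. We expect that the bound $11$ in Theorem \ref{tMain} is sharp.

\begin{conjecture}
The blow-up of $\PP^2_{\CC}$ in the ten nodes of a general irreducible rational sextic has no phantom.
\end{conjecture}

\end{document}
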